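\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\nukc}{NU$k$C}
\newcommand{\B}{\mathcal{B}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\one}{\mathbf{1}}

\title{Non-Uniform $k$-Center with Constant Types of Radii:\\ Approaching Factor Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Non-Uniform $k$-Center problem asks for the least $\alpha$ such that a finite metric space can be covered by $k_i$ balls of radius $\alpha r_i$, $i=1,\dots,t$. Jia, Rohwedder, Sheth and Svensson showed that the smallest radius can be traded for outliers. Their reduction turns a ratio $\alpha$ into $2\alpha+2$ and can be applied only once. We give a reduction that can be repeated and that only adds $2r_t$ to the other radii. For every fixed $t$ it yields a randomized polynomial-time algorithm that respects all budgets exactly and uses the radii $2(r_i+\dots+r_t)$. If each radius is at most $\rho<1$ times the previous one, the ratio is $2/(1-\rho)$, which tends to the optimal factor $2$ of ordinary $k$-Center as $\rho\to0$.

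We also show that the factor $2$ cannot be reached for all radii. With four radii, approximation within $2.33$ is NP-hard. With three radii, the Small Set Expansion Hypothesis rules out every factor below $(1+\sqrt{17})/2\approx2.56$. For two radii and outliers the bounds meet whenever $r_2/r_1\ge0.781$.
\end{abstract}

\section{Introduction}

The $k$-Center problem is well understood: a greedy algorithm achieves factor $2$~\cite{HS}, and any smaller factor is NP-hard. Chakrabarty, Goyal and Krishnaswamy (CGK)~\cite{CGK} proposed a version with balls of several sizes, which models service vehicles of different speeds.

\begin{definition}[$t$-\nukc{} and Robust $t$-\nukc]
We are given a finite metric space $(X,d)$, radii $r_1\ge\dots\ge r_t\ge0$ and budgets $k_1,\dots,k_t$. We look for sets $C_i\subseteq X$ with $|C_i|\le k_i$ and the least $\alpha$ such that the balls of radius $\alpha r_i$ around $C_i$, $i=1,\dots,t$, cover $X$. In the \emph{robust} version only a given number $m$ of points must be covered.
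\end{definition}

CGK gave a $(1+\sqrt5)$-approximation for $t=2$, excluded constant factors for unbounded $t$, and conjectured a constant factor for every fixed $t$. Chakrabarty and Negahbani~\cite{CN} obtained factor $10$ for Robust $2$-\nukc. Jia, Rohwedder, Sheth and Svensson (JRSS)~\cite{JRSS} proved that an $\alpha$-approximation for Robust $(t-1)$-\nukc{} gives a $(2\alpha+2)$-approximation for $t$-\nukc, and hence factor $22$ for $t=3$. Inamdar and Varadarajan~\cite{IV} reached a constant for $t=4$. Recently Inamdar, Lochet and Panolan~\cite{ILP} proved the conjecture. (We know their work only through the account in~\cite{BP}, and do not compare constants with it.) Factor $2$ is achievable in time exponential in the number of balls~\cite{BFM}, and factor $2+\varepsilon$ if the budgets may be exceeded by a factor depending on $\varepsilon$~\cite{BP}.

We ask how close to $2$ one can get in polynomial time with exact budgets. To this end we work with a generalization that is closed under removing a radius.

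\begin{definition}[Priced $t$-\nukc]
Besides the metric, radii and budgets, an instance with $c$ \emph{resources} has a set $V\subseteq X$ of \emph{clients}, a nonempty finite \emph{menu} $A(v)\subseteq\mathbb Z^c_{\ge0}$ for each client, and a \emph{capacity} $q\in\mathbb Z^c_{\ge0}$. An \emph{$(R_1,\dots,R_t)$-solution} opens at most $k_i$ balls of radius $R_i$ centered in $X$, and chooses $a_v\in A(v)$ for each uncovered client $v$ so that $\sum_v a_v\le q$. The instance is \emph{feasible} if it has an $(r_1,\dots,r_t)$-solution. Its \emph{size} $N$ is the maximum of $2$, $|X|$ and all integers in the budgets, menus and capacity.
\end{definition}

Robust $t$-\nukc{} is the case $c=1$, $V=X$, $A(v)=\{1\}$, $q=|X|-m$, and $q=0$ gives $t$-\nukc. Our main result is the following reduction.

\begin{theorem}\label{thm:red}
Fix $c\ge1$. There is a randomized algorithm, running in time polynomial in $N$, that takes an instance $\I$ of Priced $t$-\nukc{} with $c$ resources and either aborts or outputs an instance $\I'$ of Priced $(t-1)$-\nukc{} with $c+1$ resources. The instance $\I'$ has polynomial size, the same metric, and the first $t-1$ radii and budgets of $\I$. Moreover:
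\begin{enumerate}[(a)]
\item if $\I$ is feasible, then a feasible $\I'$ is output with probability at least $1/\mathrm{poly}(N)$;
\item every $(R_1,\dots,R_{t-1})$-solution of $\I'$ can be turned in polynomial time into an $(R_1+2r_t,\dots,R_{t-1}+2r_t,2r_t)$-solution of $\I$.
\end{enumerate}
\end{theorem}

Thus the multiplicative loss of JRSS disappears, and the reduction applies to its own output. Applying it $t$ times gives our algorithm.

\begin{theorem}\label{thm:alg}
Fix $t$ and $c$. Given a feasible instance of Priced $t$-\nukc, a randomized polynomial-time algorithm finds, with probability at least $1/2$, a solution with radii
\[R_i=2(r_i+r_{i+1}+\dots+r_t).\]
In particular, $t$-\nukc{} and Robust $t$-\nukc{} can be approximated within $2/(1-\rho)$ if $r_{i+1}\le\rho r_i$ for all $i$ and some $\rho<1$. For arbitrary radii they can be approximated within $8$, within $4$ if $t=3$, and within $\min\{2+2\rho,\,2/\rho\}\le1+\sqrt5$ if $t=2$ and $\rho=r_2/r_1$.
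\end{theorem}

The constant $2$ in front is optimal, since $k$-Center is a special case. One would like to have factor $2$ for all radii. Our last result shows that this is impossible. Here SSEH denotes the Small Set Expansion Hypothesis~\cite{RS}.

\begin{theorem}\label{thm:hard}
\begin{enumerate}[(a)]
\item It is NP-hard to approximate $4$-\nukc{} within $2.33$.
\item Assume SSEH. Let $\rho\in(0,1)$ be rational and $1\le\alpha<\min\{1+2\rho,\,2/\rho\}$. It is NP-hard to approximate Robust $2$-\nukc{} with radii $(1,\rho)$, or $3$-\nukc{} with radii $(1,\rho,0)$, within $\alpha$.
\end{enumerate}
\end{theorem}

At $\rho=(\sqrt{17}-1)/4\approx0.7808$ the bound in (b) equals $(1+\sqrt{17})/2$. For all larger $\rho$ it equals $2/\rho$ and matches Theorem~\ref{thm:alg}.

\paragraph{Comparison with previous work.}
The idea of removing the smallest radius first is due to JRSS. Inamdar and Varadarajan~\cite{IV} took a further step by exchanging a radius for a second coverage constraint, and our resources extend this exchange. The radii $2(r_i+\dots+r_t)$ are those of the LP-based tree reduction of CGK, whose rounding needs extra balls. Theorem~\ref{thm:alg} shows that for fixed $t$ no extra ball is needed.

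Our reduction carves clusters of radius $2r_t$ around random clients. A step can go wrong if its center is not covered by the optimum. By symmetry, the chance of this is bounded in terms of the weight that the step is expected to cover beyond the optimum. So either few steps are at risk, or we collect enough surplus to give up some optimal balls. These spare balls then pay for the error of an LP rounding.

Guessing a few enlarged balls to gain a surplus comes from the colorful $k$-center algorithm of Jia, Sheth and Svensson~\cite{JSS}. Rounding a basic solution after greedy clustering appears in~\cite{CGK,BIPV}. Blauth and Pr\"u{\ss}ner~\cite{BP} also sample centers according to LP duals. Our lower bounds combine known gaps for vertex cover in graphs and hypergraphs~\cite{PY,ALMSS,DGKR} and for bicliques~\cite{Man}.

\paragraph{Preliminaries and notation.}
We write $\B(x,r)$ for the ball of radius $r$ around $x$ and $\B_U(x,r)=\B(x,r)\cap U$. Vectors are compared coordinatewise, $\one$ is the all-ones vector, and $w(S)=\sum_{v\in S}w(v)$. For $P\subseteq V$ let $A(P)=\{\sum_{v\in P}a_v: a_v\in A(v)\}$. This set is computable in polynomial time (Appendix~\ref{app}). The optimal dilation is $0$ or of the form $d(u,v)/r_i$. By trying all these values and scaling the radii, it suffices to treat feasible instances.

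\section{Reducing Priced $t$-\nukc{} to Priced $(t-1)$-\nukc}

We describe the reduction, state three lemmas about it, and derive Theorems~\ref{thm:red} and~\ref{thm:alg}. The lemmas are proved afterwards. Throughout this section $r=r_t$, $k=k_t$, $e=(0,\dots,0,1)\in\mathbb Z^{c+1}$ and $T=2c+1$.

A \emph{token} $\sigma$ is a set $S_\sigma$ of clients together with a nonnegative integer cost vector $a_\sigma$. A \emph{fractional cover} of $Y$ is a vector $x\ge0$ with $\sum_{\sigma:v\in S_\sigma}x_\sigma\ge1$ for all $v\in Y$. Its cost is $\sum_\sigma x_\sigma a_\sigma$. The first lemma distributes the cost of a cover over the clients.

\begin{lemma}[Weights]\label{lem:weights}
Fix $p$. Let $W$ be a set of at most $Z$ clients, each contained in some token of a family $\T$ with costs in $\{0,\dots,Z\}^p$. In time polynomial in $Z$ and $|\T|$ we can compute a list of pairs $(x,w)$, where $x$ is a fractional cover of $W$ and $w:W\to\mathbb Q^p_{\ge0}$ satisfies $w(W)\le Z^2\one$, such that for all $Q\subseteq W$:
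\begin{enumerate}[(i)]
\item every pair satisfies $\sum_{\sigma:S_\sigma\cap Q=\emptyset}x_\sigma a_\sigma\le w(W\setminus Q)$;
\item if $W\setminus Q$ has a fractional cover of cost $z$, then some pair satisfies $w(W\setminus Q)\le z+\frac14\one$.
\end{enumerate}
\end{lemma}

A \emph{carving} starts with $U=V$ and repeatedly removes from $U$ a \emph{cluster} $P$ with a \emph{head} $v\in P$ such that $P\subseteq\B(v,2r)$. At the end, let $V'$ consist of $U$ and the heads. For $v\in U$ put $P_v=\{v\}$ and $A'(v)=A(v)\times\{0\}$. For a head $v$ let $P_v$ be its cluster and put $A'(v)=(A(P_v)\times\{0\})\cup\{e\}$. The entry $e$ stands for opening $\B(v,2r)$. We use two token families:
\begin{align*}
\T_1&=\{(\{v\},a):v\in V,\ a\in A(v)\},\\
\T_2&=\{(\{v\},a):v\in V',\ a\in A'(v)\}\cup\{(\B_U(x,r),e):x\in X\}.
\end{align*}

\medskip\noindent\textbf{Algorithm} \textsc{EliminateRadius}$(\I)$
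\begin{enumerate}[1.,nosep]
\item Pick $(x,w)$ uniformly from the list of Lemma~\ref{lem:weights} for $V$ and $\T_1$.
\item Compute a carving by the procedure of Lemma~\ref{lem:carve} below.
\item With probability $1/2$, return the instance with clients $V'$, menus $A'$ and capacity $(q,k)$.
\item Otherwise, abort if $k\le c$. Put $q'=(q,k-c-1)$ and pick $(x',w')$ uniformly from the list for $V'$ and $\T_2$. Return the instance with clients $V'$, one-element menus $\{\lceil4Nw'(v)\rceil\}$ and capacity $4Nq'+(4N-1)\one$.
\end{enumerate}
\medskip

For the analysis of a feasible instance, fix an $(r_1,\dots,r_t)$-solution. Let $K$ be the set of clients it covers, and $K^+\subseteq K$ the set covered by its first $t-1$ types of balls. Its at most $k$ balls of type $t$ are the \emph{optimal balls}.

A cluster \emph{consumes} an optimal ball if that ball contains the head and no longer meets $U$ once the cluster is removed. No ball is consumed by two clusters. A carving is \emph{safe} if
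\begin{itemize}[nosep]
\item every cluster with head outside $K$ is disjoint from $K$, and
\item every cluster with head in $K\setminus K^+$ consumes an optimal ball.
\end{itemize}
The \emph{gain} $g\in\mathbb Q^c_{\ge0}$ is the total $w$-weight of the clients outside $K$ that lie in clusters with head in $K$.

\begin{lemma}[Carving]\label{lem:carve}
There is a randomized polynomial-time procedure that, given only $\I$ and $w:V\to\mathbb Q^c_{\ge0}$, aborts or outputs a carving. With probability at least $N^{-O(c^3)}$ it outputs a safe carving for which one of the following holds.
\begin{enumerate}[(A)]
\item No optimal ball meets $U$.
\item There are $T$ \emph{small} clusters, each contained in $K$ and consuming an optimal ball, and at most $c$ \emph{reserve} clusters, each disjoint from $K$, such that
\[w(\text{small clusters})\le g+w(\text{reserve clusters}).\]
\end{enumerate}
\end{lemma}

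\begin{lemma}[Rounding]\label{lem:round}
Let $Y\subseteq V'$, and let $x$ be a fractional cover of $Y$ by $\T_2$ whose cost is strictly below $q'+\one$ in every coordinate. In polynomial time we can open at most $k$ balls of radius $2r$ and choose menu entries of total at most $q$ for those clients of $\bigcup_{v\in Y}P_v$ that they leave uncovered.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:red}]
Lemma~\ref{lem:weights} is applied with $Z\le N^2$, so the running time and the size of $\I'$ are polynomial.

\emph{Part (b).} Take a solution of $\I'$, let $Q\subseteq V'$ be the set it covers, and enlarge its balls by $2r$. Then $P_v$ is covered for every $v\in Q$.

Suppose $\I'$ comes from line 3. For each head that chose $e$ we open $\B(v,2r)$, and there are at most $k$ of these. Every other chosen entry splits into menu entries for the clients of $P_v$, and these add up to at most $q$.

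Suppose $\I'$ comes from line 4. The capacity forces $w'(V'\setminus Q)$ to be strictly below $q'+\one$ in every coordinate. A token is a singleton or a subset of $U$ of diameter at most $2r$. So if $v$ lies in a token that meets $Q$, then the enlarged balls cover $P_v$. Let $Y$ be the set of all other clients of $V'$. The restriction of $x'$ to the tokens avoiding $Q$ is a fractional cover of $Y$, and by (i) it costs at most $w'(V'\setminus Q)$. Lemma~\ref{lem:round} completes the solution.

\emph{Part (a).} The menu entries of the fixed solution form a cover of $V\setminus K$ by $\T_1$ of cost at most $q$. By (ii), with inverse polynomial probability line 1 picks weights with
\begin{equation}\label{eq:w}
w(V\setminus K)\le q+\tfrac14\one .
\end{equation}
Applying (i) to $Q=V\setminus\{v\}$ shows that some convex combination of $A(v)$ is at most $w(v)$. Hence every $v\in V'$ can be covered fractionally by its singleton tokens in $\T_2$ at cost at most $(w(P_v),0)$. We call this \emph{paying for} $v$.

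Assume \eqref{eq:w} and that line 2 succeeds. In $\I'$ we open the balls of the first $t-1$ types of the fixed solution. It remains to deal with $V'\setminus K^+$.

In case (A) we claim that the instance of line 3 is feasible. Heads in $K\setminus K^+$ choose $e$. They consume distinct optimal balls, so there are at most $k$ of them. For every other $v\in V'\setminus K^+$ the set $P_v$ is disjoint from $K$, and $v$ chooses the sum of the entries that the fixed solution uses on $P_v$. The total is at most $(q,k)$.

In case (B) we have $k\ge T>c$, and we build a fractional cover of $V'\setminus K^+$ by $\T_2$ as follows.
\begin{itemize}[nosep]
\item Take the token of every optimal ball that meets $U$.
\item Take the token $(\{v\},e)$ for the head $v$ of every reserve cluster, and of every cluster that is not small and has its head in $K\setminus K^+$.
\item Pay for the clients in $U\setminus K$, for the heads of the small clusters, and for the remaining heads outside $K$.
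\end{itemize}
The $T$ balls consumed by the small clusters are not used, so the last coordinate of the cost is at most $k-T+c=k-c-1$. By safety, $V\setminus K$ is partitioned into $U\setminus K$, the clusters with head outside $K$, and the clients counted in $g$. So the first $c$ coordinates of the cost are at most
\[w(V\setminus K)-g-w(\text{reserve clusters})+w(\text{small clusters})\le q+\tfrac14\one .\]
By (ii), with inverse polynomial probability line 4 picks weights with $w'(V'\setminus K^+)\le q'+\frac12\one$. The menu entries of $V'\setminus K^+$ then add up to at most $4Nq'+3N\one$, which is within the capacity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
Apply Theorem~\ref{thm:red} $t$ times. The final instance has no balls and polynomial size. It is feasible with inverse polynomial probability, and it can be solved exactly (Appendix~\ref{app}). Lifting its solution $t$ times gives the radii $R_i$. Polynomially many repetitions raise the success probability to $1/2$.

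If $r_{i+1}\le\rho r_i$ for all $i$, then $R_i\le2r_i/(1-\rho)$. For the other bounds we \emph{merge} types: we raise some radii to a common value and add their budgets, which preserves feasibility. Rounding all positive radii up to powers of two gives $R_i\le8r_i$. For $t=2$ we get $2+2\rho$ without merging and $2/\rho$ with merging.

For $t=3$ scale so that $r_1=1$. If $r_2+r_3\le1$, then $R_i\le4r_i$ for all $i$. If $1+r_3\le2r_2$, merging the first two types gives ratio $(2+2r_3)/r_2\le4$. Otherwise $r_3>1-r_2$ and $r_3>2r_2-1$, so $2r_3>r_2$. Merging the last two types then gives ratio $\max\{2+2r_2,\,2r_2/r_3\}\le4$.
\end{proof}

\subsection{The carving procedure}

\begin{proof}[Proof of Lemma~\ref{lem:carve}]
We first describe a \emph{guided} process that knows the fixed solution, and then remove the guidance. A \emph{residual ball} is a set $\B_U(x,r)$ for the current $U$. The \emph{star} of $v\in U$ is $\B_U(v,2r)$, and it contains every residual ball through $v$. Carving the star of a client $v\in K$, with head $v$, therefore keeps the carving safe. During the process $g$ only grows and residual balls only shrink.

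\medskip\noindent\emph{Phase 1.} For $\ell=1,\dots,c$ in turn, repeat the following. Let $b$ be the first residual ball, in a fixed order of the centers, of maximum weight $M=w_\ell(b)$. Apply the first rule that fits.
\begin{enumerate}[(1a),nosep]
\item If $g_\ell\ge M/2$, set $M_\ell=M$ and move to the next $\ell$.
\item If $w_\ell(b\setminus K)\ge M/2$, set $M_\ell=M$. If $b$ meets $K$, carve the star of a client in $b\cap K$. Otherwise carve $b$ as a reserve cluster, with any head. Move to the next $\ell$.
\item Sample $v\in b$ with probability $w_\ell(v)/M$ and carve its star. The process \emph{fails} if $v\notin K$.
\end{enumerate}
If there is no failure, the carving is safe, and from then on we have, for every $\ell$,
\begin{equation}\label{eq:M}
w_\ell(b)\le M_\ell\ \text{ for all residual balls }b,\qquad g_\ell+w_\ell(\text{reserve clusters})\ge M_\ell/2 .
\end{equation}

Fix $\ell$. In the $j$-th use of (1c), let $M^{(j)}$ be the value of $M$ and $u_j=w_\ell(b\setminus K)<M^{(j)}/2$. This step succeeds with probability $p_j=1-u_j/M^{(j)}\ge\exp(-2u_j/M^{(j)})$, and then raises $g_\ell$ by at least $u_j$. If the $m$-th use takes place, then (1a) did not apply, so $u_1+\dots+u_{m-1}<M^{(m)}/2$. As $M^{(j)}\ge M^{(m)}$ for $j\le m$, we get $\sum_{j\le m}u_j/M^{(j)}<1$. So $\prod_jp_j\ge\exp(-2)$ in every run. The indicator of no failure, divided by $\prod_jp_j$, has expectation $1$. Hence the loop for $\ell$ succeeds with probability at least $\exp(-2)$, whatever happened before it.

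\medskip\noindent\emph{Phase 2.} At first all resources are \emph{active}. A residual ball $b$ is \emph{heavy} if $w_\ell(b)>M_\ell/(2T)$ for some active $\ell$. Put
\[\mu(v)=\sum_{\ell\text{ active}}w_\ell(v)/M_\ell .\]
Repeatedly apply the first rule that fits.
\begin{enumerate}[(2a),nosep]
\item If an active $\ell$ has $g_\ell\ge TM_\ell$, make it inactive. (This removes every $\ell$ with $M_\ell=0$ before $\mu$ is used.)
\item If $T$ small clusters have been carved, or no optimal ball meets $U$, stop.
\item If the residual of an optimal ball is nonempty and not heavy, carve it as a small cluster, with any head.
\item If a heavy ball $b$ meets $K$ and $\mu(b\cap K)<1/(4T)$, carve the star of a client in $b\cap K$.
\item Let $H$ be the union of the heavy balls. For $v\in H$ let $H(v)$ be the union of the heavy balls containing $v$. Sample $v\in H$ with probability $\mu(v)/\mu(H)$ and carve $H(v)$ with head $v$. The process \emph{fails} if $v\notin K$ and $H(v)$ meets $K$.
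\end{enumerate}
When (2e) is reached, some optimal ball has a nonempty residual, and every such residual is heavy. Thus $\mu(H)>0$, and a head $v\in K\setminus K^+$ consumes an optimal ball. So the carving stays safe unless the process fails.

Suppose the process stops without failure and (A) does not hold. Then there are $T$ small clusters. If $\ell$ is inactive at the end, \eqref{eq:M} bounds their total $w_\ell$-weight by $TM_\ell\le g_\ell$. If $\ell$ is still active, each of them has weight at most $M_\ell/(2T)$, so their total is at most $M_\ell/2$. By~\eqref{eq:M}, (B) holds.

We now bound the probability of failure. Consider one use of (2e). Let $\gamma=\mu(H(v)\setminus K)$ if the sampled $v$ is in $K$, and $\gamma=0$ otherwise. If $v$ causes a failure, it lies in a heavy ball that meets $K$. Since (2d) did not apply, $\mu(H(v)\cap K)\ge1/(4T)$. The relation $u\in H(v)$ is symmetric in $u$ and $v$, so
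\begin{align*}
\Pr[\text{failure}]&\le\frac{4T}{\mu(H)}\sum_{v\in H\setminus K}\mu(v)\,\mu(H(v)\cap K)\\
&=\frac{4T}{\mu(H)}\sum_{u\in H\cap K}\mu(u)\,\mu(H(u)\setminus K)=4T\,\mathbb E[\gamma].
\end{align*}
Let $\Psi$ be the product of the factors $1+4T\gamma$ over all uses of (2e) so far, and set $\Psi=0$ after a failure. A failing step has $\gamma=0$, so each use multiplies $\Psi$ in expectation by $1-\Pr[\text{failure}]+4T\,\mathbb E[\gamma]\ge1$. The number of steps is bounded, hence $\mathbb E[\Psi]\ge1$ at the end.

Write $\gamma=\sum_{\ell\text{ active}}\gamma_\ell$, where $\gamma_\ell M_\ell$ is the increase of $g_\ell$ in the step. By~\eqref{eq:M} each client of $U$ has $w_\ell$-weight at most $M_\ell$, so $\gamma_\ell\le N$. Among the uses of (2e) in which $\ell$ is active, all but the last contribute less than $T$ in total to $\sum\gamma_\ell$, because of (2a). Since $1+4T\gamma\le\prod_\ell(1+4T\gamma_\ell)$, we always have
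\[\Psi\le\bigl(\exp(4T^2)\,(1+4TN)\bigr)^c .\]
Phase 2 therefore succeeds with probability at least the inverse of this bound. The whole guided process succeeds with probability $N^{-O(c^3)}$.

\medskip\noindent\emph{Removing the guidance.} Call a step \emph{special} if it is not a use of (1c) or (2e). There are $c$ special steps in Phase 1. Rules (2a), (2b) and (2c) are used at most $c$, $1$ and $T$ times. In a use of (2d), the ball $b$ has $w_\ell(b)>M_\ell/(2T)$ and $w_\ell(b\cap K)<M_\ell/(4T)$ for some active $\ell$. So $g_\ell$ grows by more than $M_\ell/(4T)$, and by (2a) this happens at most $4T^2$ times per resource. In total there are $O(c^3)$ special steps.

A special step is described by its position among the at most $N+O(c)$ steps of the run, its rule, and at most one resource, one center and one client. There are $N^{O(c^3)}$ lists of such descriptions. Given the list, the whole run can be simulated from $\I$ and $w$. Indeed, the sampling steps use only $U$, $w$, the values $M_\ell$, and the current resource or the set of active resources. The procedure picks a list uniformly at random and simulates, aborting if the list prescribes an impossible step. It reproduces each successful guided run with at least $N^{-O(c^3)}$ times the probability of that run, which proves the lemma.
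\end{proof}

\subsection{Weights and rounding}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
Let $L=4(2p+1)Z^2$. For each $\pi\in\{1,\dots,L\}^p$ compute a fractional cover $x^\pi$ of $W$ that minimizes $\sum_\sigma x_\sigma(\pi\cdot a_\sigma)$. Compute also an optimal dual solution $y\ge0$, which satisfies $y(S_\sigma)\le\pi\cdot a_\sigma$ for all $\sigma$. Let $\T^+$ be the set of tokens with $x^\pi_\sigma>0$ and $a_\sigma\ne0$. By complementary slackness, $y(S_\sigma)=\pi\cdot a_\sigma>0$ on $\T^+$, and every client with $y_v>0$ is covered exactly once. Define
\[w^\pi(v)=\sum_{\sigma\in\T^+:\,v\in S_\sigma}x^\pi_\sigma\,\frac{y_v}{y(S_\sigma)}\,a_\sigma .\]
Each token of $\T^+$ spreads its cost over its own clients, so (i) holds. Each such token contains a client that is covered exactly once. Hence $\sum_{\sigma\in\T^+}x^\pi_\sigma\le Z$ and $w^\pi(W)\le Z^2\one$. Also $\pi\cdot w^\pi(v)\le y_v$ for every $v$.

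The list consists of all convex combinations of at most $p+1$ pairs $(x^\pi,w^\pi)$ whose coefficients are multiples of $1/L$. Convex combinations preserve (i) and the bound on $w(W)$.

For (ii) we may assume that the given cover of $W\setminus Q$ is minimal. Then each token in its support contains a client covered exactly once, so $z\le Z^2\one$. Put $f^\pi=w^\pi(W\setminus Q)-z\in[-Z^2,Z^2]^p$. Weak duality gives $\pi\cdot w^\pi(W\setminus Q)\le y(W\setminus Q)\le\pi\cdot z$, that is, $\pi\cdot f^\pi\le0$.

For any probability vector $u\in\mathbb R^p$ there is a $\pi$ with $\|\pi/L-u\|_\infty\le1/L$, and then $u\cdot f^\pi\le pZ^2/L$. By the minimax theorem, some convex combination of the $f^\pi$ is at most $(pZ^2/L)\one$. By Carath\'eodory's theorem it needs only $p+1$ terms. Rounding its coefficients to multiples of $1/L$ that sum to one adds at most $(p+1)Z^2/L$ to each coordinate. The total error is at most $1/4$.
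\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:round}]
For $v\in Y$ let $z_v$ be the minimum of $1$ and the $x$-value of the tokens of cost $e$ that contain $v$. Repeatedly pick an ungrouped $v\in Y$ with the largest $z_v$ as a \emph{leader}. Its group $G$ consists of $v$ and all ungrouped clients of $Y$ that share a token with $v$. Put $z_G=z_v$ and $P_G=\bigcup_{u\in G}P_u$. A head shares no token with another client, so $P_G\subseteq\B(v,2r)$ in all cases.

Leaders share no token, so $\sum_Gz_G$ is at most the last coordinate of the cost of $x$. Every $u\in G$ has $x$-value at least $1-z_u\ge1-z_G$ on singleton tokens with costs in $A(P_u)\times\{0\}$. Hence each group has a convex combination of the \emph{options} $\{e\}\cup(A(P_G)\times\{0\})$, with coefficient $z_G$ on $e$, such that these combinations add up to at most the cost of $x$.

Such combinations are the solutions of a linear system with nonnegative variables, one equation per group, and $c+1$ further inequalities. In a basic solution at most $c+1$ groups use more than one option. Give these groups the option $e$. The total is now an integer vector strictly below $q'+\one+(c+1)e$, so it is at most $(q,k)$. For each group with option $e$ open the ball of radius $2r$ around its leader. For each other group split its option into menu entries.
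\end{proof}

\section{Lower bounds beyond factor two}

Here we prove Theorem~\ref{thm:hard}. The reduction starts from a budgeted vertex cover problem.

\begin{definition}
An instance of \textsc{Cover}$(s,\gamma)$ is an $s$-partite graph $\Gamma$ with given parts $A_1,\dots,A_s$ and $\nu$ vertices in total, together with integers $a_i\le|A_i|$. In a yes-instance, some vertex cover has at most $a_i$ vertices in $A_i$ for every $i$. In a no-instance, every vertex cover has more than $a_i+\gamma\nu$ vertices in $A_i$ for some $i$.
\end{definition}

We combine it with the theorem of Dinur, Guruswami, Khot and Regev~\cite{DGKR}: for all $h\ge3$ and $\varepsilon>0$, it is NP-hard to distinguish $h$-uniform hypergraphs on $D$ vertices that have a vertex cover of size at most $(\frac1{h-1}+\varepsilon)D$ from those in which every vertex cover has size at least $(1-\varepsilon)D$. We take $\varepsilon=1/h^2$, which gives the bounds $(1+3/h)D/h$ and $(1-1/h)D$. By taking disjoint copies we may assume that $h^2$ divides $D$.

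\begin{lemma}\label{lem:hard}
Fix $s\in\{2,3\}$, $\gamma\in(0,1)$, rational radii $1=r_1>\dots>r_s>r_{s+1}=0$, and $\alpha\ge1$ with
\[\alpha<r_{s-1}+2r_s\qquad\text{and}\qquad\alpha r_{i+1}<2r_i\quad(1\le i<s).\]
There is a constant $h$ and a polynomial-time map that takes an instance of \textsc{Cover}$(s,\gamma)$ and an $h$-uniform hypergraph $F$ to an instance of $(s+1)$-\nukc{} with these radii. If both inputs are yes-instances, the output is feasible. If both are no-instances, it has no solution of dilation $\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
In both parts we derive $\Gamma$ and $F$ from the same SAT formula.

(a) There are constants $\Delta$ and $\gamma_0>0$ with the following property~\cite{PY,ALMSS}. Given a graph $G$ of maximum degree $\Delta$ and an integer $\kappa$, it is NP-hard to distinguish vertex cover number at most $\kappa$ from vertex cover number above $\kappa+\gamma_0|V(G)|$. Subdivide each edge twice. The resulting graph $\Gamma$ is tripartite, has at most $(1+\Delta)|V(G)|$ vertices, and its vertex cover number is that of $G$ plus $|E(G)|$.

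Try all triples $a_i\le|A_i|$ with sum at most $\kappa+|E(G)|$, and put $\gamma=\gamma_0/(3+3\Delta)$. In the first case some triple gives a yes-instance of \textsc{Cover}$(3,\gamma)$. In the second case all triples give no-instances. Apply Lemma~\ref{lem:hard} with $r_2=0.858$ and $r_3=r_2^2$. Both $r_2+2r_3$ and $2/r_2$ exceed $2.33$.

(b) Manurangsi~\cite{Man} proved that under SSEH, for every $\delta>0$, it is NP-hard to distinguish bipartite graphs with $n$ vertices per side that contain $K_{(1/2-\delta)n,(1/2-\delta)n}$ from those that contain no $K_{\delta n,\delta n}$. Take $\delta=1/8$, let $\Gamma$ be the bipartite complement, and put $a_1=a_2=\lfloor5n/8\rfloor$. This shows that \textsc{Cover}$(2,1/8)$ is NP-hard. Apply Lemma~\ref{lem:hard} with $r_2=\rho$. Balls of radius $0$ act exactly as outliers, so the robust case follows too.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:hard}]
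Choose integers $L\ge8/\gamma$ and $h\ge4(3+2L^2)/\gamma$. Put $n_i=L^{i-1}D/h$.

\emph{Construction.} Every $u\in A_i$ receives private \emph{sites} of type $i$ and a family of sets of these sites, its \emph{blocks}. For $i<s$ the sites and blocks are the vertices and hyperedges of $L^{i-1}$ disjoint copies of $F$. For $i=s$ there are $n_s$ sites, and each forms a block by itself. Blocks of type $i$ thus have size $h_i$, where $h_i=h$ for $i<s$ and $h_s=1$. If $F$ is a yes-instance, the blocks of $u$ can be hit by $(1+3/h)n_i$ sites. If it is a no-instance, at least $(1-1/h)h_in_i$ sites are needed.

Set $k_i=(1+3/h)a_in_i$ for $i\le s$, and let $k_{s+1}$ be the total number of sites. For every edge $uu'$ of $\Gamma$, every block $b$ of $u$ and every block $b'$ of $u'$, create $1+\sum_{i\le s+1}k_i$ \emph{clients}. Join each of them to all sites of $b\cup b'$, where an edge to a site of type $i$ has length $r_i$. The space $X$ consists of all sites and clients, with the shortest-path metric truncated at $10$.

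\emph{Completeness.} For every $u\in A_i$ in the vertex cover of $\Gamma$, open balls of radius $r_i$ at $(1+3/h)n_i$ sites that hit all blocks of $u$. These balls cover all clients. The balls of radius $0$ cover the sites.

\emph{Soundness.} Suppose there is a solution of dilation $\alpha$. A ball of type $j\le s$ \emph{marks} sites as follows. If it is centered at a site, it marks that site. If it is centered at a client, it marks the adjacent sites of types $j,\dots,s$.

We claim that every covered client $v$ that is not the center of any ball is adjacent to a marked site. Two distinct sites with a common neighbor are never both of type $s$. So a simple path that ends in a client and visits two sites has length at least $r_{s-1}+2r_s>\alpha$. The shortest path to $v$ from the center of a ball covering it therefore visits exactly one site. If this site is the center, it is marked. Otherwise the path has length $2r_i\le\alpha r_j$, where $i$ is the type of the site and $j$ the type of the ball. This forces $i\ge j$, so again the site is marked.

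Call $u$ \emph{full} if each of its blocks contains a marked site. Each pair $(b,b')$ has more clients than there are balls, so by the claim $b\cup b'$ contains a marked site. Hence the full vertices form a vertex cover of $\Gamma$.

A ball of type at most $i$ marks at most $h_i$ sites of type $i$, and a ball of a later type marks at most one. We have $\sum_{j<i}k_j\le2\nu n_i/L$. We also have $\sum_{i<j\le s}k_j\le2\nu L^2n_ih_i/h$, the sum being empty for $i=s$. So the number of marked sites of type $i$ is at most
\[h_in_i\Bigl((1+3/h)a_i+\frac{2\nu}{L}+\frac{2\nu L^2}{h}\Bigr)\le h_in_i\Bigl(a_i+\frac{\gamma\nu}{2}\Bigr).\]
Since $F$ is a no-instance, $A_i$ contains at most $(a_i+\gamma\nu/2)/(1-1/h)\le a_i+\gamma\nu$ full vertices. This holds for every $i$, which is impossible for a no-instance of \textsc{Cover}$(s,\gamma)$.
\end{proof}

\section{Conclusion}

Once uncovered clients may choose from menus, the smallest radius can be removed at an additive cost of $2r_t$ and with no extra balls. For every fixed number of radii, the achievable ratio therefore tends to $2$ as the radii separate, while radii at a moderate distance from each other force a ratio above $2$.

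We have not determined the best worst-case ratio, and we do not expect the constants $4$ and $8$ in Theorem~\ref{thm:alg} to be optimal. Our lower bounds exceed $2$ only when consecutive radii are within a factor of two. It remains open whether factor exactly $2$ is possible for sufficiently separated radii. For Robust $2$-\nukc{} with $r_2/r_1=\rho$, the threshold lies between $\min\{1+2\rho,2/\rho\}$ and $\min\{2+2\rho,2/\rho\}$ under SSEH, and closing this gap for $\rho<0.78$ seems the natural next step.

\appendix
\section{Dynamic programming for menus}\label{app}

Let $P=\{v_1,\dots,v_j\}$. Starting from $\{0\}$, compute $A(\{v_1,\dots,v_i\})$ for $i=1,\dots,j$ by adding each entry of $A(v_i)$ to each vector of the previous set. Store one decomposition for every vector obtained. All these sets lie in $\{0,\dots,N^2\}^c$, so the computation takes polynomial time for fixed $c$. An instance without balls is feasible exactly when $A(V)$ contains a vector that is at most $q$, and the stored decomposition of such a vector is a solution.

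\end{document}
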